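\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Bounded Couplings and Asymptotics of Dynamic Stochastic Vertex Models of Any Rank and Spin, using Complex-Valued Dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complex-valued Markov duality can be turned into a coupling of entire trajectories. We apply this to the dynamic stochastic vertex models of $U_q(\mathfrak{sl}_n)$, with arbitrary rank, finite spins, inhomogeneities and boundary data. After an explicit relabeling of its lines, each such model can be coupled to the non-dynamic colored model so that on every row the expected number of disagreeing edges is bounded, uniformly in the size of the system.

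It follows that, on large scales and up to the Weyl group, the dynamic parameter is the Euclidean projection of the non-dynamic height vector onto the Weyl chamber. We deduce the limit shape of the dynamic six vertex model with step data, its Tracy--Widom, truncated Tracy--Widom and bounded fluctuation regimes, and convergence of colored dynamic models to the Airy sheet.
\end{abstract}

\section{Introduction}

A Markov duality is usually exploited through moments. One solves the dual process, obtains contour integrals for special initial data, and analyzes them separately for each limit theorem. We show here that certain dualities give a stronger conclusion with no formulas at all: the two processes can be coupled so that they stay a bounded mean distance apart.

Our application is to dynamic vertex models, whose weights depend on the height function. They are due to Borodin \cite{Bor} and, in higher spin, to Aggarwal \cite{Agg}. Dualities with non-dynamic models were found by Borodin--Corwin \cite{BC}, Groenevelt--Wagenaar \cite{GW} and Kuan--Zhou \cite{KZ}. The known scaling limits \cite{Bor,Agg,BG,CGM} concern symmetric or weakly asymmetric regimes; see also \cite{RW} for a related diffusion. At fixed $q$, the only fluctuation statement that we know of is a one-point Tracy--Widom limit for the six vertex case with step data, which appeared in an early version of \cite{KZ}. In contrast, the non-dynamic colored six vertex model is known to converge to the Airy sheet and the KPZ fixed point \cite{ACH1,ACH2}.

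The main result, Theorem \ref{main}, reduces the first problem to the second. Every line of a dynamic model carries a conserved integer, its level. If lines are colored according to their levels, then the dynamic model differs from the non-dynamic one in $O(1)$ edges per row. The domain, the boundary data, the spins and the spectral parameters play no role in this bound. We are not aware of any earlier asymptotic result for these models in higher rank.

The proof has two ingredients: (1) an intertwining kernel which, at purely imaginary values of its parameters, is concentrated near a single configuration; and (2) a general theorem producing a coupling from any complex kernel with this property. For nonnegative kernels, couplings were constructed by Rogers--Pitman \cite{RP} and Diaconis--Fill \cite{DF}. Their construction needs positivity, which fails already for the dynamic six vertex model. We replace it with a Lindeberg-type interpolation, Kantorovich duality and the minimax theorem.

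The algebra behind the kernel has a long history. In the simplest case it is a product of Baxter's intertwining vectors \cite{Bax}, similar to the shock measures of \cite{BeS}, and in higher spin it produces the dual $q$-Krawtchouk polynomials of \cite{GW,KZ}. Thus our theorem is a probabilistic application of those orthogonal dualities. In general the kernel is a multi-line queue \cite{FM,Mar}, and its exchange relation is of the type in \cite{CGW,ANP}. Exchange relations were linked to duality in \cite{ChGW}. The concentration estimate, the coupling theorem and their consequences are new, as far as we know.

\section{Preliminaries and Notations}

Throughout, $q\in(0,1)$ is fixed, $\mathbf i=\sqrt{-1}$ and $v_+=\max(v,0)$. Stochastic matrices have rows summing to $1$, so products are read from left to right.

\subsection{The Colored Stochastic Six Vertex Model}\label{colored}

A \emph{domain} consists of $N$ positions and a sequence of vertices $t=1,\dots,t_*$. Vertex $t$ acts on positions $i_t,i_t+1$ and has a spectral parameter $z_t\in[0,1]$. Set
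\[
p_t=\frac{1-z_t}{1-qz_t}\in[0,1].
\]
A \emph{face} is a pair $(x,t)$ with $0\le x\le N$, lying between positions $x$ and $x+1$ after $t$ vertices.

For a rectangle in the square grid, the positions are the edges crossed by a down-right path, starting from the upper left corner. Initially the path follows the left and bottom boundaries, and it moves past one vertex at a time, row by row. Exchanging two positions means that both lines go straight through the vertex.

Let $T_i$ be the stochastic matrix on words $\xi\in\{0,\dots,m\}^N$ that exchanges $\xi(i)$ and $\xi(i+1)$ with probability $1$ if $\xi(i)>\xi(i+1)$, and with probability $q$ otherwise. These matrices satisfy the Hecke relations (see e.g.\ \cite{Buf}):
\begin{equation}\label{hecke}
T_i^2=(1-q)T_i+q,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\quad T_iT_j=T_jT_i\ \ (|i-j|>1).
\end{equation}
The \emph{non-dynamic model} $\xi_t$ is the Markov chain with transition matrices $Q_t=1+p_t(T_{i_t}-1)$.

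All initial conditions can be run with the same independent uniform variables $U_t$ on $[0,1]$. Exchange the two letters if $U_t<qp_t$, put them in increasing order if $qp_t\le U_t<p_t$, and otherwise do nothing. This is the \emph{basic coupling}. The three operations commute with nondecreasing relabelings of the colors, and they are $1$-Lipschitz for
\[
d(\xi,\xi')=\sum_{i=1}^N|\xi(i)-\xi'(i)|.
\]

A \emph{height function} is a map $g:\{0,\dots,N\}\to\Z$ with increments in $\{0,1\}$. We write $\Phi_tg$ for the result of evolving its increments under the basic coupling while keeping $g(0)$ fixed.

\subsection{The Dynamic Stochastic Vertex Model}\label{dynamic}

Fix $n\ge2$ and real numbers $\kappa_1,\dots,\kappa_n$ with $q<|\kappa_a|\le1$. A state is a path $\lambda=(\lambda(0),\dots,\lambda(N))$ in $\Z^n$ with steps $\lambda(i)-\lambda(i-1)=e_{c_i}$. We call $c_i\in\{1,\dots,n\}$ the color at position $i$, and denote coordinates by superscripts.

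Suppose that a vertex with spectral parameter $z$ acts on colors $(c_i,c_{i+1})=(a,b)$. If $a=b$, nothing happens. Otherwise put $\zeta=(\kappa_b/\kappa_a)\,q^{\lambda^a(i-1)-\lambda^b(i-1)}$ and
\begin{equation}\label{weights}
\mathbf P(\text{exchange})=\frac{(1-z)(1-q\zeta)}{(1-qz)(1-\zeta)},\qquad
\mathbf P(\text{no exchange})=\frac{(1-q)(z-\zeta)}{(1-qz)(1-\zeta)}.
\end{equation}
An exchange alters only $\lambda(i)$. This defines the \emph{dynamic model} $\lambda_t$, with transition matrices $P_t$ and a deterministic initial state $\lambda_0$. The normalization of $\kappa_a$ loses no generality, since powers of $q$ can be absorbed into $\lambda(0)$.

Up to gauge, \eqref{weights} are the trigonometric type $A$ face weights of \cite{JMO}. For $n=2$ they are the weights of \cite{Bor,KZ}; see the Appendix.

Define the \emph{level} and the \emph{fugacity} at position $i$ by
\[
\ell_i=\lambda^{c_i}(i),\qquad y_i=\kappa_{c_i}q^{-\ell_i}.
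\]
If $c_i=c_{i+1}$, then $y_i=qy_{i+1}$. If $c_i\ne c_{i+1}$, then $\zeta=y_{i+1}/y_i$, and exchanging the colors also exchanges the levels and the fugacities. In both cases, the vertex swaps $y_i$ and $y_{i+1}$ with probability
\begin{equation}\label{swap}
p_t\,\frac{y_i-qy_{i+1}}{y_i-y_{i+1}}.
\end{equation}
In particular, each line keeps its level. Let $n_0$ be the largest number of lines that share a level. Lines of one color have distinct levels, so $n_0\le n$.

We always assume that the model is \emph{admissible}: all the weights \eqref{weights} that it meets with positive probability are well defined and nonnegative. This holds, for example, in each of the following cases.
\begin{itemize}
\item[(A1)] $n=2$ and $\kappa_1\kappa_2<0$.
\item[(A2)] Whenever two lines of different colors have fugacities of the same sign, the smaller modulus divided by the larger is at most $\min(q,z_1,\dots,z_{t_*})$.
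\end{itemize}

\subsection{Higher Spin}\label{spin}

A vertex with spins $I,J\in\frac12\Z_{>0}$ is obtained by fusion, as in \cite{Agg,KZ}. It is a $2I\times2J$ block of the vertices above, with spectral parameters $zq^{a+b}$ for $0\le a<2I$ and $0\le b<2J$, observed only at its four corner faces. Our spectral parameters are arbitrary in $[0,1]$. Hence \emph{every theorem below includes the higher spin models fused from admissible weights, with constants independent of the spins}.

\subsection{The Weyl Chamber}

For $v\in\R^n$, let $v^\downarrow$ be its decreasing rearrangement. Let $\Pi v$ be its Euclidean projection onto the chamber $\{v^1\ge\dots\ge v^n\}$. The partial sums of $\Pi v$ form the least concave majorant of $k\mapsto v^1+\dots+v^k$, $0\le k\le n$ \cite[Section 1.2]{RWD}. Put
\[
H_r(v)=\sum_{a=1}^n(v^a-r)_+ .
\]
A function and its least concave majorant have the same Legendre transform, so
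\begin{equation}\label{legendre}
H_r(\Pi v)=\max_{0\le k\le n}\,(v^1+\dots+v^k-kr).
\end{equation}
For an integer $r$, the map $x\mapsto H_r(\lambda(x))$ is a height function with increments $\one_{\ell_i>r}$.

\section{Main Results}

Given integers $r_1<\dots<r_m$, relabel the lines of the dynamic model by
\[
\theta(\lambda)(i)=\#\{k:\ell_i>r_k\}\in\{0,\dots,m\}.
\]
The process $\theta(\lambda_t)$ need not be Markov.

\begin{theorem}\label{main}
Let $\lambda_t$ be an admissible dynamic model on any domain, with any initial state. Let $\xi_t$ be the non-dynamic model on the same domain with $\xi_0=\theta(\lambda_0)$. There is a single coupling of the two trajectories such that
\[
\E\, d\big(\theta(\lambda_t),\xi_t\big)\le 2m3^m\gamma e^{\gamma}\quad\text{for all }t,\qquad\text{where }\gamma=\frac{2mn_0}{1-q}.
\]
\end{theorem}

The distance $d$ bounds the difference of the colored height functions uniformly in space. Thus every limit theorem for finitely many non-dynamic height functions at finitely many times, on any diverging scale, holds for the dynamic model as well.

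We next describe the dynamic parameter itself. The path $\lambda_0(\cdot)^\downarrow$ again has steps in $\{e_1,\dots,e_n\}$. Let $\nu_t$ be the non-dynamic model started from this path, where the step $e_a$ is the letter $n-a$ and $\nu_t(0)$ is fixed.

\begin{theorem}\label{weyl}
Consider admissible dynamic models with $n$ colors.

\emph{(a)} For any integers $r_1<\dots<r_m$, there is a coupling such that for all $t$ and $k$,
\[
\E\max_x\big|H_{r_k}(\lambda_t(x))-H_{r_k}(\Pi\nu_t(x))\big|\le C(q,n,m).
\]

\emph{(b)} Take a sequence of models indexed by $L$, each with marked faces $f_1,\dots,f_k$, where $q,n,k$ are fixed. Suppose that $\sigma_L\to\infty$ and that $\sigma_L^{-1}(\nu(f_j)-v_{L,j})$ is tight for some deterministic $v_{L,j}\in\R^n$. Then there are couplings under which
\[
\sigma_L^{-1}\big(\lambda(f_j)^\downarrow-\Pi\nu(f_j)\big)\longrightarrow0\quad\text{in probability},\qquad j=1,\dots,k.
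\]
\end{theorem}

On the hydrodynamic scale $\sigma_L=N$, the tightness assumption is automatic. For the models of \cite{Bor,Agg,KZ} with finite spins, we can remove both the rearrangement and the rescaling.

\begin{theorem}\label{rankone}
Assume \emph{(A1)}. Let $s_t=\lambda_t^1-\lambda_t^2$, and let $h_t=\nu^1_t-\nu^2_t$ be the non-dynamic height started from $|s_0|$. For any $x_1,\dots,x_m$, there is a coupling such that for all $t$ and $j$,
\[
\E\,\big|s_t(x_j)-\operatorname{sgn}(s_0(x_j))\,h_t(x_j)_+\big|\le C(q,m).
\]
\end{theorem}

Now consider step boundary data in the quadrant. Color $1$ (an arrow) enters on every row, color $2$ (no arrow) enters on every column, and $s=\ell$ at the corner face. Let $\mathfrak H(a,b)$ count the arrows leaving column $a$ through the first $b$ rows. Let $\mathfrak H^\circ(a,b)$ be the same quantity in the non-dynamic model with step data.

If all spectral parameters equal $z\in(0,1)$ and $z<\alpha/\beta<1/z$, then by \cite[Theorem 1.2]{BCG},
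\begin{equation}\label{BCG}
\frac{\mu L-\mathfrak H^\circ(\lfloor\alpha L\rfloor,\lfloor\beta L\rfloor)}{\sigma L^{1/3}}\Rightarrow\chi,
\qquad \mu=\frac{(\sqrt\beta-\sqrt{z\alpha})^2}{1-z}.
\end{equation}
Here $\chi$ has the GUE Tracy--Widom law, and $\sigma=\sigma(\alpha,\beta,z)>0$ is the constant given there.

\begin{corollary}\label{step}
Assume \emph{(A1)} and step data. Put $c(a,b)=\max\big(\tfrac{\ell+b-a}{2},(b-a)_+\big)$. For any spectral parameters and any $m$ faces, there is a coupling such that at each of these faces
\begin{equation}\label{min}
\E\,\big|\mathfrak H(a,b)-\min\big(\mathfrak H^\circ(a,b),c(a,b)\big)\big|\le C(q,m).
\end{equation}
In the setting of \eqref{BCG}, evaluate $\mathfrak H$ and $c$ at $(\lfloor\alpha L\rfloor,\lfloor\beta L\rfloor)$. Let $\ell$ depend on $L$ so that $(\mu L-c)/(\sigma L^{1/3})\to\rho\in[-\infty,\infty]$. If $\rho<\infty$, then
\[
\frac{\mu L-\mathfrak H}{\sigma L^{1/3}}\Rightarrow\max(\chi,\rho).
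\]
If $\rho=\infty$, then $\mathfrak H-c$ is tight without any rescaling.
\end{corollary}

Thus, when $\ell$ is of order $L$, the non-dynamic limit shape is cut by a planar facet. The fluctuations are Tracy--Widom on the curved part and bounded on the facet. Their limit law has an atom where the two meet.

The number of colors may also grow. Take columns $1,\dots,L$ and rows $|k|\le M=\lceil 2L/z\rceil$, with all spectral parameters equal to $z\in(0,1)$. Let color $k$ enter on row $k$, and let one further, lowest color enter on all columns. Let $\mathfrak H(k;b)$ count the lines of color at least $k$ that leave column $L$ through rows up to $b$.

For the non-dynamic model and $\alpha\in(z,1/z)$, Aggarwal--Corwin--Hegde \cite{ACH1} give constants $\beta',\sigma'\neq0$ and deterministic centerings $c_L$ such that
\begin{equation}\label{sheet}
(x,y)\longmapsto\frac{\mathfrak H\big(\lfloor\beta' xL^{2/3}\rfloor;\lfloor\alpha L+\beta' yL^{2/3}\rfloor\big)-c_L(x,y)}{\sigma' L^{1/3}}
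\end{equation}
converges to the Airy sheet. To make the model dynamic, fix an integer $\Delta\ge1$ with $q^\Delta\le z$. Give the line of color $k$ the level $\Delta k$, give the column lines levels at most $-\Delta(M+1)$, and choose each $\kappa_a\in\{\pm1\}$ arbitrarily.

\begin{corollary}\label{airy}
For this dynamic model, the finite-dimensional distributions of \eqref{sheet} converge to those of the Airy sheet.
\end{corollary}

\begin{remark}
Our constants diverge as $q\to1$, where different behavior is known to occur \cite{Bor,CGM}. For $n>2$, Theorem \ref{weyl} determines $\lambda$ only up to the order of its coordinates. We do not treat non-compact spins or the elliptic and colored weights of \cite{ABB}.
\end{remark}

\section{Algebraic Framework}

We first state the coupling theorem for general Markov chains, and then list the propositions which place the vertex models within its scope.

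Let $X_t$ be a Markov chain on a finite set $\mathfrak X$, with transition matrices $P_t$ and deterministic $X_0$. Let $Y_t$ be a Markov chain on a finite metric space $(\mathfrak Y,d)$, with transition matrices $Q_t$. Assume that $Y$ can be generated by independent random $1$-Lipschitz maps of $\mathfrak Y$. Let $\theta:\mathfrak X\to\mathfrak Y$ be a map, and let $Y_0=\theta(X_0)$.

\begin{theorem}\label{general}
Suppose that a \emph{complex} matrix $K$, indexed by $\mathfrak X\times\mathfrak Y$, satisfies
\begin{equation}\label{conc}
\sum_\xi K(x,\xi)=1,\qquad\sum_\xi|K(x,\xi)|\,d(\theta(x),\xi)\le\delta\qquad\text{for all }x.
\end{equation}
Suppose also that $(P_tK)(x,\cdot)=(KQ_t)(x,\cdot)$ for every possible value $x$ of $X_{t-1}$. Then there is a coupling of the two trajectories with
\[
\max_t\E\,d(\theta(X_t),Y_t)\le2\delta.
\]
\end{theorem}

We now construct $K$ for the vertex models. A \emph{carrier} is a finite multiset of letters. Fix $j\ge1$. On pairs (carrier, word) with letters in $\{0,\dots,j\}$, define two stochastic matrices at each position $i$.
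\begin{itemize}
\item $A_i$ moves the letter at $i$ into the carrier, and writes $j$ at $i$.
\item $B_i$ lists the carrier as a word of length $M$, appends the letter $a$ at $i$ on its right, and applies $T_MT_{M-1}\cdots T_1$ to the result. It then writes the leftmost letter $b$ at $i$. The other $M$ letters form the new carrier.
\end{itemize}
When $T$ acts on a pair $(a',a)$, the new left letter is at least $k$ with probability $\one_{a\ge k}\,q^{\one_{a'<k}}$. Iterating gives
\begin{equation}\label{service}
\mathbf P(b\ge k)=\one_{a\ge k}\;q^{\#\{\text{letters}<k\text{ in the carrier}\}}.
\end{equation}
Hence $B_i$ does not depend on the order in which the carrier is listed, and $b\le a$.

Put $\mathcal L_i(x)=(B_i+xA_i)/(1+x)$. Define a matrix $\mathcal M^{(j)}(x_1,\dots,x_N)$ on words by starting with an empty carrier, applying $\mathcal L_1(x_1)\cdots\mathcal L_N(x_N)$, and summing over the final carrier. With $u_j=\mathbf i\,q^{r_j}$, define the row vector
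\begin{equation}\label{kernel}
K(y)=\langle0,\dots,0|\,\mathcal M^{(1)}(u_1y)\cdots\mathcal M^{(m)}(u_my).
\end{equation}
No denominator vanishes, because each $u_jy_i$ is purely imaginary. Let $\mathfrak X$ be the set of paths obtained by permuting the steps of $\lambda_0$. For $\lambda\in\mathfrak X$ with fugacities $y$, set $K(\lambda,\cdot)=K(y)$.

\begin{proposition}\label{intertwine}
For an admissible model, $(P_tK)(\lambda,\cdot)=(KQ_t)(\lambda,\cdot)$ for every possible value $\lambda$ of $\lambda_{t-1}$.
\end{proposition}

\begin{proposition}\label{concentrate}
The matrix $K$ satisfies \eqref{conc} with $\delta=m3^m\gamma e^\gamma$.
\end{proposition}

The basic coupling supplies the random $1$-Lipschitz maps. So Theorem \ref{main} follows from Theorem \ref{general} and these two propositions. The remaining results use one more fact, which concerns only the non-dynamic model.

\begin{proposition}\label{max}
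If $g,g'$ are height functions and $g'-g$ is nondecreasing, then
\[
\E\max_x\big|\Phi_t\max(g,g')(x)-\max(\Phi_tg(x),\Phi_tg'(x))\big|\le C(q).
\]
\end{proposition}

\begin{example}
Take $N=2$, $m=1$ and two different colors. Index the dynamic states by $(y,y'),(y',y)$, and restrict to the words $10,01$. Up to a scalar factor in $K$, Proposition \ref{intertwine} reduces to
\[
\frac1{y-y'}\begin{bmatrix}qy'-y&y-qy'\\ qy-y'&y'-qy\end{bmatrix}
\begin{bmatrix}y&y'\\y'&y\end{bmatrix}
=\begin{bmatrix}y&y'\\y'&y\end{bmatrix}
\begin{bmatrix}-1&1\\q&-q\end{bmatrix}.
\]
Under (A1) we have $yy'<0$, so no nonzero multiple of this kernel is nonnegative.
\end{example}

\begin{remark}
Each $Q_t$ is reversible for $q^{\operatorname{inv}(\xi)}$, where $\operatorname{inv}$ counts inversions. Therefore $D(\lambda,\xi)=K(\lambda,\xi)q^{-\operatorname{inv}(\xi)}$ satisfies the duality relation $P_tD=DQ_t^{\mathsf T}$, in every rank.

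For $m=1$, we have $K(y)(\xi)=\prod_i(u_1y_i)^{\xi(i)}/(1+u_1y_i)$. Summing over the arrangements of $k$ particles in a fused edge gives the $k$th elementary symmetric function of its fugacities. For $n=2$ these fugacities form two geometric progressions, and the result is a dual $q$-Krawtchouk polynomial, by the generating function in \cite[Section 14.17]{KLS}.
\end{remark}

\section{Proof of the Algebraic Framework}

We prove Theorem \ref{general}. The first step compares expectations of test functions of the whole trajectory.

\subsection{Interpolation}

Fix a probability vector $w=(w_1,\dots,w_{t_*})$. Give $\mathfrak Y^{t_*}$ the pseudometric $d_w(\omega,\omega')=\sum_tw_t\,d(\omega_t,\omega'_t)$, and let $F$ be a real $1$-Lipschitz function for $d_w$. Let
\[
F_t(\omega_1,\dots,\omega_t;\xi)=\E\,F(\omega_1,\dots,\omega_t,Y_{t+1},\dots,Y_{t_*}),
\]
where $Y$ is started from $\xi$ at time $t$. Write $\theta_t=\theta(X_t)$, and define complex numbers
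\[
a_t=\E\sum_\xi K(X_t,\xi)\,F_t(\theta_1,\dots,\theta_t;\xi),\qquad0\le t\le t_*.
\]

The rows of $K$ sum to $1$, so $a_{t_*}=\E F(\theta_1,\dots,\theta_{t_*})$. Running two copies of $Y$ with the same random maps shows that $F_0$ is $1$-Lipschitz for $d$. Therefore
\[
|a_0-\E F(Y_1,\dots,Y_{t_*})|=\Big|\sum_\xi K(X_0,\xi)\big(F_0(\xi)-F_0(\theta_0)\big)\Big|\le\delta.
\]

The Markov property of $Y$ gives
\[
F_{t-1}(\omega_1,\dots,\omega_{t-1};\xi)=\sum_{\xi'}Q_t(\xi,\xi')\,F_t(\omega_1,\dots,\omega_{t-1},\xi';\xi').
\]
Insert this into $a_{t-1}$. Then use $KQ_t=P_tK$ and the Markov property of $X$ to get
\[
a_{t-1}=\E\sum_{\xi}K(X_t,\xi)\,F_t(\theta_1,\dots,\theta_{t-1},\xi;\xi).
\]
This differs from $a_t$ only in the $t$th argument of $F$, in which $F$ is $w_t$-Lipschitz. Hence $|a_t-a_{t-1}|\le w_t\delta$. Summing over $t$,
\begin{equation}\label{test}
\big|\E F(\theta_1,\dots,\theta_{t_*})-\E F(Y_1,\dots,Y_{t_*})\big|\le2\delta.
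\end{equation}

\subsection{From Test Functions to One Coupling}

By \eqref{test} and Kantorovich--Rubinstein duality, $(\theta_t)_t$ and $(Y_t)_t$ have a coupling with $\E\,d_w\le2\delta$. Sampling $X$ from its conditional law given $(\theta_t)_t$ extends it to a coupling of $X$ and $Y$. This coupling depends on $w$.

The couplings $\pi$ of the two trajectories form a compact convex polytope, and $\sum_tw_t\E_\pi d(\theta_t,Y_t)$ is bilinear in $(\pi,w)$. By the minimax theorem,
\[
\min_\pi\max_t\E_\pi d(\theta_t,Y_t)=\max_w\min_\pi\sum_tw_t\E_\pi d(\theta_t,Y_t)\le2\delta.
\]
Q.E.D.

\section{Proofs of Application to $U_q(\mathfrak{sl}_n)$}

\subsection{Proof of Proposition \ref{intertwine}}

Fix a row $j$ and a position $i$. Let $T$ denote $T_i$ acting on the word, and put $T'=T-(1-q)$. By \eqref{hecke}, $T'=qT^{-1}$.

\subsubsection{Three Local Relations}

Write $V=A_iB_{i+1}$ and $W=B_iA_{i+1}$. We claim that
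\begin{equation}\label{local}
TA_iA_{i+1}=A_iA_{i+1}T,\qquad TB_iB_{i+1}=B_iB_{i+1}T,\qquad VT=TW.
\end{equation}
In the first relation, both sides move the two letters into the carrier and write $(j,j)$.

For the other two, list the carrier and then the letters at $i$ and $i+1$ as one word of length $M+2$. On this word, $B_iB_{i+1}$ acts as $(T_M\cdots T_1)(T_{M+1}\cdots T_2)$, and outputs the first two letters. Applying $T$ beforehand is $T_{M+1}$, and applying it afterwards is $T_1$. Let $Z=T_{M+1}T_M\cdots T_1$. The braid relations give $T_kZ=ZT_{k+1}$ for $1\le k\le M$. Hence
\[
Z\,(T_{M+1}\cdots T_2)=(T_M\cdots T_1)\,Z,
\]
which is the second relation.

Finally, $TW$ applies $Z$ and writes $(b,j)$, where $b$ is the resulting first letter. The operator $V$ also applies $Z$, if we list the newly absorbed letter last in the carrier, and it writes $(j,b)$. Since $b\le j$, the following $T$ turns this into $(b,j)$. On both sides the remaining $M+1$ letters form the carrier. This proves \eqref{local}.

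\subsubsection{The Exchange Relation}

Define
\[
\check R(x,x')=xT-x'T'=(x-qx')+(x-x')(T-1).
\]
From $VT=TW$ we get $WT'=T'V$. Substituting $T=T'+(1-q)$ into these two identities gives $WT-VT'=TV-T'W$. The three identities match the coefficients of $x^2$, $x'^2$ and $xx'$ in
\[
(xV+x'W)\,\check R(x,x')=\check R(x,x')\,(x'V+xW).
\]
Together with the first two relations in \eqref{local}, this says that
\[
\mathcal L_i(x)\mathcal L_{i+1}(x')\,\check R(x,x')=\check R(x,x')\,\mathcal L_i(x')\mathcal L_{i+1}(x).
\]

The matrix $\check R$ commutes with the other $\mathcal L_k$ and is homogeneous in $(x,x')$. Let $\tilde y$ be $y$ with $y_i$ and $y_{i+1}$ swapped. Then $\check R(y_i,y_{i+1})$ can be moved leftwards through every factor of \eqref{kernel}, replacing $y$ with $\tilde y$. Since $T$ fixes the constant word,
\[
K(y)\,\check R(y_i,y_{i+1})=(y_i-qy_{i+1})\,K(\tilde y).
\]

Now let $i=i_t$, and let $y$ come from a possible value of $\lambda_{t-1}$. Then $y_i\ne y_{i+1}$, by admissibility if the colors differ and because $y_i=qy_{i+1}$ if they agree. So the last display rearranges to
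\[
K(y)Q_t=K(y)+p_t\,\frac{y_i-qy_{i+1}}{y_i-y_{i+1}}\big(K(\tilde y)-K(y)\big).
\]
By \eqref{swap}, the right side is $(P_tK)(\lambda,\cdot)$. Q.E.D.

\subsection{Proof of Proposition \ref{concentrate}}

Expand \eqref{kernel} according to the set $S_j$ of positions at which row $j$ uses $A$. With $x_{ij}=u_jy_i$,
\[
K(y)=\sum_{S=(S_1,\dots,S_m)}\operatorname{wt}(S)\,\mathbf P_S,\qquad
\operatorname{wt}(S)=\prod_{i,j}\frac{x_{ij}^{\one_{i\in S_j}}}{1+x_{ij}}.
\]
Each $\mathbf P_S$ is a probability measure on words, and $\sum_S\operatorname{wt}(S)=1$. So the rows of $K$ sum to $1$.

Let $\Theta_j=\{i:\ell_i>r_j\}$, so that $\Theta_1\supset\dots\supset\Theta_m$. Put $D_j=|S_j\triangle\Theta_j|$ and $D(S)=\sum_jD_j$. We show that $D(S)$ is small under $|\operatorname{wt}|$, and that it controls the distance to $\theta(\lambda)$.

\subsubsection{The Complex Weights}

Since $x_{ij}$ is purely imaginary, $|1+x_{ij}|\ge\max(1,|x_{ij}|)$. Also $|x_{ij}|=|\kappa_{c_i}|q^{r_j-\ell_i}$, which exceeds $1$ exactly when $i\in\Theta_j$. Thus the $(i,j)$ factor of $\operatorname{wt}(S)$ always has modulus at most $1$. If $i\in S_j\triangle\Theta_j$, its modulus is at most
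\[
\varepsilon_{ij}=\begin{cases}q^{r_j-\ell_i},&\ell_i\le r_j,\\ q^{\ell_i-r_j-1},&\ell_i>r_j.\end{cases}
\]
Each level occurs at most $n_0$ times, so $\sum_{i,j}\varepsilon_{ij}\le\gamma$. It follows that
\begin{equation}\label{mass}
\sum_S|\operatorname{wt}(S)|\,D(S)\le\frac{d}{dv}\Big|_{v=1}\prod_{i,j}(1+v\varepsilon_{ij})\le\gamma e^\gamma.
\end{equation}

\subsubsection{Stability of the Queue}

Fix $S$ and any outcome of the $m$ rows. For $1\le k\le j$, let $E_k^j$ be the set of positions carrying a letter at least $k$ after row $j$. Then $E_k^k=S_k$.

For $k<j$, follow the number of letters less than $k$ in the carrier of row $j$. It starts at zero. An $A$ step raises it by one exactly at the positions of $S_j\setminus E_k^{j-1}$. These are the only positions that join $E_k$, because a $B$ step outputs $b\le a$. A $B$ step lowers the number by one if its position leaves $E_k$, and otherwise leaves it unchanged. So no more positions leave than join.

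Using $\Theta_j\subset\Theta_k$, we obtain
\[
|E_k^j\triangle E_k^{j-1}|\le2|S_j\setminus E_k^{j-1}|\le2D_j+2|E_k^{j-1}\triangle\Theta_k|.
\]
Hence $|E_k^j\triangle\Theta_k|\le3\big(|E_k^{j-1}\triangle\Theta_k|+D_j\big)$, and by induction $|E_k^m\triangle\Theta_k|\le3^mD(S)$. The final word $\xi$ therefore satisfies
\[
d(\theta(\lambda),\xi)=\sum_{k=1}^m|E_k^m\triangle\Theta_k|\le m3^mD(S).
\]
Combining this with \eqref{mass} proves \eqref{conc}. Q.E.D.

\subsection{Proof of Proposition \ref{max}}

We compare the labels of second class particles with a blocking measure. This is a standard device; see \cite{BS,DH,ACH2} for related arguments.

The function $\Phi_tg'-\Phi_tg$ remains nondecreasing and keeps its two end values. If $g'-g$ never vanishes, then it has a constant sign at all times and there is nothing to prove.

Otherwise put $e=g(0)-g'(0)\ge0$. Define a word $\xi_0$ by writing $3$ where both functions increase and $0$ where neither does. Among the positions where only $g'$ increases, write $1$ at the first $e$ and $2$ at the others. The increments of $g'$, $\max(g,g')$ and $g$ are then $\one_{\xi_0\ge1}$, $\one_{\xi_0\ge2}$ and $\one_{\xi_0\ge3}$.

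Let $N_1,N_2$ count the letters $1,2$ of $\xi_t$ at positions up to $x$. Then
\[
\Phi_t\max(g,g')(x)=\Phi_tg(x)+N_2,\qquad\Phi_tg'(x)=\Phi_tg(x)+N_2-(e-N_1).
\]
The difference that we must bound is $\min(N_2,e-N_1)$. For every $x$, this is at most $N_2(e-N_1)\le\operatorname{inv}(\omega_t)$, where $\omega_t$ is the subword of $\xi_t$ formed by the letters $1$ and $2$.

Condition on the whole trajectory with the letters $1$ and $2$ merged. This reveals nothing about the variables $U_t$ at vertices where both letters lie in $\{1,2\}$. The subword changes only at those vertices, and there it is updated by a matrix $1+p_t(T_k-1)$. Such a matrix preserves the measure $q^{\operatorname{inv}}$. Since $\operatorname{inv}(\omega_0)=0$, the bound $\mathbf P(\omega_t=\omega)\le q^{\operatorname{inv}(\omega)}$ holds at $t=0$, and hence for all $t$.

Rearrangements of $\omega_0$ with $k$ inversions correspond injectively to partitions of $k$. So $\E\operatorname{inv}(\omega_t)\le\sum_kk\,\mathsf p(k)q^k<\infty$, where $\mathsf p(k)$ is the number of partitions of $k$. Q.E.D.

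\subsection{Proof of Theorem \ref{weyl}}

(a) Take the coupling of Theorem \ref{main}. Sample the variables $U_t$ from their conditional law given the trajectory of $\xi$, and use them to run $\nu$. Fix $r=r_k$ and put $g=H_r(\lambda_0(\cdot))$. The increments of $\Phi_tg$ are $\one_{\xi_t\ge k}$, so
\begin{equation}\label{heights}
\max_x|H_r(\lambda_t(x))-\Phi_tg(x)|\le d(\theta(\lambda_t),\xi_t).
\end{equation}

For $0\le j\le n$, let $g_j=\nu_0^1+\dots+\nu_0^j-jr$. These are height functions whose increments are nondecreasing in $j$. By \eqref{legendre},
\[
g=\max_jg_j,\qquad H_r(\Pi\nu_t(\cdot))=\max_j\Phi_tg_j.
\]
Each difference $g_j-\max(g_0,\dots,g_{j-1})$ is nondecreasing. So $n$ applications of Proposition \ref{max} give $\E\max_x|\Phi_tg(x)-H_r(\Pi\nu_t(x))|\le nC(q)$. With \eqref{heights}, this proves (a).

(b) Let $v,v'$ be decreasing vectors and let $\eta>0$. If $v^a\ge r+\eta$, then $H_r(v)-H_{r+\eta}(v)\ge a\eta$. If $v^a\le r$, the same difference is at most $(a-1)\eta$. So if $H(v)$ and $H(v')$ differ by less than $\eta/2$ at both $r$ and $r+\eta$, the interval $[r,r+\eta]$ cannot lie between $v^a$ and $v'^a$. Consequently, $|v^a-v'^a|\le2\eta$ whenever
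\begin{equation}\label{grid}
|H_r(v)-H_r(v')|<\eta/2\quad\text{for all }r\in\eta\Z\text{ with }|r-v'^a|\le2\eta.
\end{equation}

Fix $\varepsilon>0$. The map $\Pi$ is $1$-Lipschitz. By tightness there is a constant $\Lambda$ such that, with probability at least $1-\varepsilon$, every $\Pi\nu(f_j)$ is within $\Lambda\sigma_L$ of $\Pi v_{L,j}$. Let $\eta=\lceil\varepsilon\sigma_L\rceil$. Apply (a) to all $r\in\eta\Z$ within $\Lambda\sigma_L+2\eta$ of a coordinate of some $\Pi v_{L,j}$.

The number of these thresholds is bounded in $L$, while $\eta\to\infty$. By Markov's inequality, with probability at least $1-\varepsilon-o(1)$, condition \eqref{grid} holds for $v=\lambda(f_j)^\downarrow$, $v'=\Pi\nu(f_j)$ and all $a,j$. Letting $\varepsilon\to0$ slowly with $L$ finishes the proof. Q.E.D.

\subsection{Proof of Theorem \ref{rankone}}

For $v\in\R^2$,
\begin{equation}\label{two}
2H_r(v)=(v^1+v^2-2r)+\max\big(|v^1-v^2|,\,|v^1+v^2-2r|\big).
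\end{equation}
At a fixed $x$, the vectors $\lambda_t(x)$ and $\Pi\nu_t(x)$ have the same coordinate sum, and it does not depend on $t$. The coordinates of $\Pi\nu_t(x)$ differ by $h_t(x)_+$. For each $x_j$, choose a threshold $r$ with $2r$ within $1$ of that sum. Theorem \ref{weyl}(a) and \eqref{two} give
\begin{equation}\label{abs}
\E\,\big||s_t(x_j)|-h_t(x_j)_+\big|\le C(q,m).
\end{equation}

It remains to identify the sign. We first show that
\begin{equation}\label{stay}
|s_0(x)|\le1\quad\Longrightarrow\quad\E|s_t(x)|\le C(q)\ \text{ for all }t.
\end{equation}
Take $r=\max(\lambda_0^1(x),\lambda_0^2(x))$ and $g=H_r(\lambda_0(\cdot))$. Then $g(0)=0$, and the increments of $g$ agree with $\one_{i>x}$ except at one position at most. The latter are the increments of the maximum of the two height functions $i\mapsto0$ and $i\mapsto i-x$, both of which are fixed by $\Phi_t$.

Proposition \ref{max} and the Lipschitz property of the basic coupling now bound $\E\,\Phi_tg(x)$. By \eqref{heights} and Theorem \ref{main}, $\E H_r(\lambda_t(x))$ is bounded too. Since $|s_t(x)|\le2H_r(\lambda_t(x))+1$ by \eqref{two}, this proves \eqref{stay}.

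Let $\tau$ be the first time at which $|s_t(x_j)|\le1$. The value $s_t(x_j)$ changes by $0$ or $\pm2$ at each step, so it keeps its sign before $\tau$. Thus, at $x_j$,
\[
|s_t-\operatorname{sgn}(s_0)(h_t)_+|\le\big||s_t|-(h_t)_+\big|+2|s_t|\one_{\tau\le t}.
\]
The first term has bounded mean by \eqref{abs}. The second has bounded mean by \eqref{stay} and the Markov property of $\lambda$ at time $\tau$. Q.E.D.

\subsection{Proof of Corollaries \ref{step} and \ref{airy}}

For Corollary \ref{step}, take a rectangle containing the given faces. Shift the positions so that the face $(a,b)$ lies at $x=a-b$. Then
\[
s_0(x)=\ell-|x|,\qquad s(a,b)=\ell+b-a-2\mathfrak H(a,b).
\]
The non-dynamic height started from $s_0$ is $h^\circ=\ell+b-a-2\mathfrak H^\circ$. Below, $O(1)$ denotes a term of bounded mean absolute value.

The function $|s_0|$ is the maximum of $-x-\ell$, $s_0(x)$ and $x-\ell$, and the two straight lines do not move. The substitution $g(x)=(h(x)+x-\ell)/2$ turns these three paths into height functions with ordered increments. Two applications of Proposition \ref{max} give
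\[
h=\max(h^\circ,|x|-\ell)+O(1).
\]

If $|x|<\ell$, Theorem \ref{rankone} yields $s=h^\circ_++O(1)$, which is \eqref{min}. If $|x|\ge\ell$, then $c=(b-a)_+\le\mathfrak H^\circ$ and $h^\circ\le s_0(x)\le0$. In this case Theorem \ref{rankone} yields $s=s_0(x)+O(1)$, which is again \eqref{min}. The limit statements follow from \eqref{min} and \eqref{BCG}.

The model in Corollary \ref{airy} satisfies (A2) and has $n_0=1$. A line has color at least $k$ exactly when its level exceeds $\Delta(k-1)$. A finite-dimensional distribution of \eqref{sheet} involves a fixed number $m$ of such thresholds. By Theorem \ref{main}, the corresponding dynamic and non-dynamic heights can be coupled to within a mean error that does not depend on $L$. This error vanishes after division by $L^{1/3}$. Q.E.D.

\section{Appendix: Matching of Weights}

Let $n=2$, with color $1$ an arrow and color $2$ an empty edge. Put $\zeta=(\kappa_2/\kappa_1)q^{s}$, where $s$ is evaluated at the upper left face of the vertex. Applying \eqref{weights} with $\zeta$ for a horizontal incoming arrow, and with $\zeta^{-1}$ for a vertical one, gives
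\begin{align*}
S(0,1,0,1)&=\frac{(1-z)(1-q\zeta)}{(1-qz)(1-\zeta)},&S(0,1,1,0)&=\frac{(1-q)(z-\zeta)}{(1-qz)(1-\zeta)},\\
S(1,0,1,0)&=\frac{(1-z)(q-\zeta)}{(1-qz)(1-\zeta)},&S(1,0,0,1)&=\frac{(1-q)(1-z\zeta)}{(1-qz)(1-\zeta)}.
\end{align*}
These are the weights in \cite[Section 2.2]{KZ}, where our $q$ is written $q^2$ and our $\zeta$ is written $e^{-2\pi\mathbf i\lambda}$. Condition (A1) is the regime $\alpha>0$ of \cite{Bor,BC}.

We also recall why the blocks of Section \ref{spin} define a vertex model. The operators given by \eqref{swap} with $p_t=1$ are the Demazure--Lusztig operators, which satisfy \eqref{hecke}. So in both the dynamic and the non-dynamic model, the vertex matrices satisfy the Yang--Baxter equation
\[
R_i(z)R_{i+1}(zz')R_i(z')=R_{i+1}(z')R_i(zz')R_{i+1}(z).
\]
The matrix $R_i(q)$ projects onto the functions that do not depend on the order of the colors at $i,i+1$. Set $z'=q$ or $z=q$, and iterate. This shows that the law of the outgoing color contents of a block depends only on its incoming color contents and on the value of $\lambda$ at its upper left corner.

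\end{document}
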